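# A short proof that general complete intersections in three and four variables have the expected non-Lefschetz locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel proved that, in characteristic zero, the non-Lefschetz locus of a general artinian complete intersection in three or four variables has the expected codimension and degree. We prove this by a single elementary dimension count on a hyperplane section of a curve. The proof works in every characteristic, and only two of the generators need to be general.

## 1. The theorem

Let $k$ be an algebraically closed field and $R=k[x_1,\dots,x_n]$. Let $A=R/(F_1,\dots,F_n)$ be an artinian complete intersection of forms of degrees $2\le d_1\le\dots\le d_n$. Put
$$h_i=\dim A_i,\qquad e=\sum_i(d_i-1),\qquad m=\lceil e/2\rceil,\qquad \delta=h_m-h_{m-1}\ge0 .$$
If $e$ is odd, then $\delta=0$.

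For $1\le t\le e$, let $I_t\subset k[\lambda_1,\dots,\lambda_n]$ be the ideal of maximal minors of the multiplication map $\sum\lambda_ix_i\colon A_{t-1}\to A_t$. The *non-Lefschetz locus* $\mathcal L_A\subset\mathbb P(R_1)$ is the scheme defined by $\bigcap_tI_t$. Its points are the linear forms that fail to have maximal rank in some degree.

**Theorem 1.** *Let $n\in\{3,4\}$ and let $F_1,\dots,F_n$ be general. If $\delta\ge n-1$, then $\mathcal L_A$ is empty. Otherwise $\mathcal L_A$ is arithmetically Cohen–Macaulay, with*
$$\operatorname{codim}\mathcal L_A=\delta+1,\qquad \deg\mathcal L_A=\binom{h_m}{\delta+1}.$$
*The same holds if $F_1,\dots,F_{n-2}$ are any forms defining a smooth curve in $\mathbb P^{n-1}$ and only $F_{n-1},F_n$ are general.*

### Previous work

For general forms in characteristic zero, this is the main theorem of Boij, Migliore, Miró-Roig and Nagel [1, Theorems 4.10 and 4.13]. They conjecture it for all $n$.

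- For $n=3$, their proof uses stability of the syzygy bundle (Bohnhorst–Spindler), the description of non-Lefschetz elements as jumping lines (Brenner–Kaid), and the theorems of Barth and Hulek on jumping lines. Marangone [4] extended this method to cohomology modules of rank two bundles on $\mathbb P^2$. A second route [1, §5] uses irreducibility of the families of height three Gorenstein algebras and the existence of points in uniform position with a prescribed Hilbert function.
- For $n=4$, their proof starts from the Stanley–Watanabe theorem and separates several ranges of $d_4$. It reduces to the case where the rank drops by one, links to height three Gorenstein ideals, and applies the Conca–Valla formula for the dimension of their parameter spaces. I know of no essentially different earlier proof in four variables.

### What is new

The proof below uses none of those results. One argument covers both values of $n$, both parities of $e$, all degrees and all rank drops. It also gives two extensions of the theorem of [1]: to positive characteristic, and to an arbitrary fixed smooth curve.

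The plan of fixing a linear form and counting the bad algebras comes from [1]. General hyperplane sections of complete intersection curves are used to study the weak Lefschetz property in [2, 3]. Here we work with an arbitrary hyperplane section.

Besides basic facts about complete intersections and dimensions of fibres, the proof of Theorem 1 uses Bertini's theorem and the following classical facts.

**(D) Duality.** An artinian graded complete intersection $A$ of socle degree $e$ has perfect pairings $A_i\times A_{e-i}\to A_e\cong k$. In particular, for a linear form $\ell$, the map $\ell\colon A_{t-1}\to A_t$ is the transpose of $\ell\colon A_{e-t}\to A_{e-t+1}$.

**(M) Maximal minors** ([5], [6, §14.4]). The ideal of maximal minors of an $a\times b$ matrix of linear forms, with $1\le a\le b$, has height at most $b-a+1$. If equality holds, the quotient ring is Cohen–Macaulay of degree $\binom{b}{b-a+1}$.

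Sections 2 and 3 prove Theorem 1. Section 4 recovers the explicit numerical statements of [1]. Section 5 shows that when $n=3$, $\operatorname{char}k=0$ and the locus is finite, its points are distinct, as asserted in [1].

## 2. The dimension count

Let $n\in\{3,4\}$, and fix $F_1,\dots,F_{n-2}$ defining a smooth curve $\Gamma\subset\mathbb P^{n-1}$. Put
$$\alpha=d_{n-1},\qquad \beta=d_n,\qquad E=R_\alpha\oplus R_\beta .$$
Let $U\subset E$ be the dense open set of pairs $(F_{n-1},F_n)$ for which $A$ is artinian.

**Proposition 2.** *For every nonzero linear form $\ell$, the pairs for which $\ell\colon A_{m-1}\to A_m$ is not injective form a subset of codimension at least $\delta+1$ in $U$.*

### Setup

Put
$$\tau=\sum_{i\le n-2}(d_i-1),\qquad m'=e+1-m,\qquad p=m-\alpha,\qquad q=m-\beta .$$
We have $e=\tau+(\alpha+\beta-2)$. Since $n\le4$, we also have $\tau\le\alpha+\beta-2$. It follows that
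$$\tau\le m\le m'\le\alpha+\beta-1,\qquad q\le p,\qquad p+q\ge\tau-2. \tag{1}$$

A smooth complete intersection curve is connected, hence integral. Since $d_1\ge 2$, the curve $\Gamma$ lies in no hyperplane. Therefore
$$T=R/(F_1,\dots,F_{n-2},\ell)$$
is a one-dimensional complete intersection. Choose a linear nonzerodivisor $z$ on $T$, and put
$$O=T/(z-1),\qquad B=T/(z).$$
The ring $B$ is an artinian complete intersection of socle degree $\tau$ in at most two variables. The ring $O$ is the coordinate ring of the finite scheme $\Gamma\cap\{\ell=0\}$. As $\Gamma$ is smooth, $O$ is a finite product of rings $k[x]/(x^j)$. In particular, **$O$ has only finitely many ideals**.

Each $T_i$ embeds in $O$, and we identify it with its image. We set $T_i=0$ for $i<0$. This gives a filtration
$$k=T_0\subset T_1\subset\dots\subset T_\tau=T_{\tau+1}=\dots=O$$
whose associated graded ring is $B$.

The Hilbert series of $A$ and $T$ satisfy $(1-\xi)H_A(\xi)=(1-\xi^\alpha)(1-\xi^\beta)H_T(\xi)$. Comparing coefficients of $\xi^m$ and using (1), we get
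$$\delta=\dim O-\dim T_p-\dim T_q. \tag{2}$$

For a pair in $U$, let $f\in T_\alpha$ and $g\in T_\beta$ be the images of $F_{n-1}$ and $F_n$. They have no common zero, so $fO+gO=O$. Define
$$r=\dim\ker(\ell\colon A_{m-1}\to A_m),\qquad V_t=fT_{t-\alpha}+gT_{t-\beta},\qquad v_t=\dim O/V_t .$$
For $t\ge\tau$ we have $O/V_t\cong(A/\ell A)_t$. Hence $v_m=\delta+r$, and (D) gives $v_{m'}=r$. By (2), the space of relations
$$K=\{(a,b)\in T_p\oplus T_q:\ af+bg=0\}$$
has dimension $v_m-\delta=r$.

We will count bad pairs by counting these relations. This needs two inequalities.

**Lemma 3.** *If $t\ge\beta$ and $v_t>0$, then $v_{t+1}<v_t$. Consequently, if $r\ge1$, then $v_{\alpha+\beta}\le r-1$.*

*Proof.* We have $V_t\subset T_1V_t\subset V_{t+1}$. If $V_t=V_{t+1}$, then $V_t$ is an ideal, because $T_1$ generates the algebra $O$. For $t\ge\beta$ this ideal contains $f$ and $g$, so it is $O$. This proves the first claim.

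For the second, take $t=\alpha+\beta-1$, and note that $v_t\le v_{m'}=r$ by (1). ∎

**Lemma 4.** *Let $J\subset O$ be an ideal, and write $J_i=J\cap T_i$. If $J_p\ne0$, then*
$$\dim J-\dim J_p-\dim J_q\ge\delta .$$

*Proof.* Let $\mathfrak b=\bigoplus_i J_i/J_{i-1}$, an ideal of $B$, and let $u_i=\dim(B/\mathfrak b)_i$. Then $\dim T_i-\dim J_i=\sum_{j\le i}u_j$. By (2), the claim is equivalent to
$$\sum_{j>p}u_j\le\sum_{i\le q}u_i. \tag{3}$$

Take $j>p$ with $u_j\neq0$, so that $j\le\tau$. The ideal $\mathfrak b$ contains a nonzero form of degree at most $p$, and the socle of $B$ is $B_\tau$. Hence $\mathfrak b_j\ne0$, and
$$1\le u_j\le\dim B_j-1=\dim B_{\tau-j}-1\le\tau-j .$$
Put $i=\tau-j-1$. Then $u_j\le i+1$, and $0\le i\le q<j$ by (1).

We claim that $u_j\le u_i$. This is clear if $u_i=i+1$. Otherwise, write $B/\mathfrak b=k[x,y]/\mathfrak a$; then $\mathfrak a_i\ne0$. A nonzero space $N$ of binary forms of one degree satisfies $xN\ne yN$, so $\dim(xN+yN)\ge\dim N+1$. Thus, from degree $i$ on, $\dim\mathfrak a_t$ grows by at least one at each step, while $\dim k[x,y]_t$ grows by exactly one. So $u_i\ge u_{i+1}\ge\dots\ge u_j$.

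Different $j$ give different $i$, so summing proves (3). ∎

### Proof of Proposition 2

Let $Y\subset U$ be an irreducible locally closed set on which $r$ is constant and positive. The bad locus is a finite union of such sets, so it suffices to bound $\dim Y$.

The spaces $K$ form a vector bundle of rank $r$ over $Y$. Its total space is irreducible, and $O$ has finitely many ideals. So there is a dense open subset $X$ of the total space on which $aO+bO$ is one fixed nonzero ideal $J$. We have $\dim X=\dim Y+r$. Also $J_p\neq0$, since $a,b\in J_p$.

Consider the projection
$$X\longrightarrow J_p\oplus J_q,\qquad (F_{n-1},F_n,a,b)\longmapsto(a,b).$$
Fix a point of $X$. Since $fO+gO=O$ and $af+bg=0$, we have $(a,b)=(cg,-cf)$ for some $c\in O$. Explicitly, if $\varphi f+\psi g=1$, take $c=\psi a-\varphi b$. Then $J=cO$.

The fibre through our point embeds in the kernel of the linear map
$$E\twoheadrightarrow T_\alpha\oplus T_\beta\longrightarrow O,\qquad (f',g')\longmapsto af'+bg'=c\,(gf'-fg').$$
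The image of this map is $cV_{\alpha+\beta}$. Multiplication by $c$ maps $O$ onto $J$, so Lemma 3 gives
$$\dim cV_{\alpha+\beta}\ \ge\ \dim J-v_{\alpha+\beta}\ \ge\ \dim J-(r-1).$$
Every fibre therefore has dimension at most $\dim E-\dim J+(r-1)$, and
$$\dim Y+r\ \le\ \dim J_p+\dim J_q+\dim E-\dim J+(r-1). \tag{4}$$
The number $r$ cancels, and Lemma 4 gives $\dim E-\dim Y\ge\delta+1$. ∎

## 3. Proof of Theorem 1

Let $W\subset\mathbb P(R_1)\times U$ be the closed set where $\ell\colon A_{m-1}\to A_m$ is not injective. By Proposition 2, it has codimension at least $\delta+1$. Its fibre over a general point of $U$ is therefore empty or of dimension at most $n-2-\delta$. That fibre is the zero set of $I_m$, so
$$\operatorname{ht}I_m\ge\min(\delta+1,n). \tag{5}$$

The same count applies with $U$ replaced by the set $\mathcal U$ of all regular sequences $(F_1,\dots,F_n)$ of the given degrees for which $\Gamma$ is smooth. This set is open and dense by Bertini's theorem. So (5) holds under either hypothesis of the theorem.

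Next we check that $I_m$ defines the scheme $\mathcal L_A$. By (5), some linear form $\ell_0$ is injective on $A_{m-1}$. By (D), $(A/\ell_0A)_{m'}=0$. Hence $\ell_0A_{t-1}=A_t$ for every $t\ge m'$. For such $t$, the ideal $I_t$ is the zeroth Fitting ideal of
$$Q_t=\operatorname{coker}\Big(\textstyle\sum\lambda_ix_i\colon\ k[\lambda]\otimes A_{t-1}\to k[\lambda]\otimes A_t\Big).$$
Multiplication by $\ell_0$ maps $Q_t$ onto $Q_{t+1}$, so $I_{m'}\subset I_{m'+1}\subset\dots\subset I_e$. By (D), $I_t=I_{e+1-t}$. Since $m'\le m+1$, the ideal $I_m=I_{m'}$ is contained in every $I_t$. Thus $\bigcap_tI_t=I_m$.

If $\delta\ge n-1$, then (5) says that $\mathcal L_A$ is empty. Otherwise, apply (M) to the $h_{m-1}\times h_m$ matrix defining $I_m$. Together with (5), it gives $\operatorname{ht}I_m=\delta+1$, the Cohen–Macaulay property, and the degree. ∎

## 4. The explicit values

Put $s=d_1+\dots+d_{n-1}-d_n$ and $s_+=\max(s,0)$. We use the convention $\binom ab=0$ for $a<b$.

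**Corollary 5.** *Let $A$ be as in Theorem 1.*

1. *Let $n=3$. Then $h_m=d_1d_2-\lfloor s_+^2/4\rfloor$. If $e$ is even and $d_3<d_1+d_2$, then $\mathcal L_A$ is finite of degree $\binom{h_m}2$. Otherwise it is a curve of degree $h_m$.*

2. *Let $n=4$ and let $e$ be odd. Then $\mathcal L_A$ is a surface of degree*
$$h_m=d_1d_2d_3-\frac14\binom{s+1}3+\frac14\binom{s+1-2d_1}3 .$$

3. *Let $n=4$ and let $e$ be even. Then $\delta=\min(d_1,s_+/2)$. In particular, $\mathcal L_A$ is nonempty if and only if $d_1=2$ or $d_4\ge d_1+d_2+d_3-4$.*

*Proof.* Let $D=d_1\cdots d_{n-1}$, and let $H(j)$ be the coefficient of $\xi^j$ in $\prod_{i<n}(1-\xi^{d_i})/(1-\xi)^n$. The $H(j)$ are the partial sums of a symmetric sequence indexed by $0,\dots,e-d_n+1$ with total $D$. So $H(i)+H(e-d_n-i)=D$, and
$$h_i=H(i)-H(i-d_n)=D-H(e-d_n-i)-H(i-d_n).$$
Recall that $q=m-d_n=\lceil(s-n)/2\rceil$. We obtain
$$
\begin{aligned}
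e\text{ odd:}\quad&h_m=D-H(q)-H(q-1),&&\delta=0;\\
e\text{ even:}\quad&h_m=D-2H(q),&&\delta=H(q+1)-2H(q)+H(q-1).
\end{aligned}
$$

If $n=3$, then $s\le d_1$, so $q+1<d_1$. Hence $H(j)=\binom{j+2}2$ for $j\le q+1$.

If $n=4$, then $s\le 2d_2$, so $q+1<d_2$. Hence $H(j)=\binom{j+3}3-\binom{j-d_1+3}3$ for $j\le q+1$.

Substituting gives all three statements. For the second, use $\binom{j+3}3+\binom{j+2}3=\frac14\binom{2j+4}3$. ∎

The formula in part 2 agrees with the statement of [1, Lemma 4.11(1)]. The version in [1, Theorem 4.13(1)] has $s-1$ in place of $s+1$, which is a misprint: type $(3,3,3,4)$ has $h_m=22$.

## 5. The points in the plane are distinct

This section is not needed for Theorem 1.

**Proposition 6.** *Suppose $\operatorname{char}k=0$, $n=3$ and $\delta=1$. For general $F_1,F_2,F_3$, the scheme $\mathcal L_A$ consists of $\binom{h_m}2$ distinct points.*

*Proof.* Here $d_1+d_2+d_3=2m+3$, with $d_1\le m$ and $d_3\le m+1$. Hence $\beta\le m'\le\alpha+\beta-2$.

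If $r\ge2$, two applications of Lemma 3 give $v_{\alpha+\beta}\le r-2$. So $r-1$ can be replaced by $r-2$ in (4). The locus $r\geq2$ then has codimension at least $3$ in $\mathbb P^2\times\mathcal U$, and does not dominate $\mathcal U$.

Give $W\subset\mathbb P^2\times\mathcal U$ its determinantal scheme structure. By generic smoothness, it remains to show that $W$ is smooth wherever $r=1$.

The ideal of $W$ is the first Fitting ideal of the family of cokernels $(A/\ell A)_m$. With $S=R/(\ell)$, this family is also presented by
$$\mu\colon\bigoplus_{i=1}^3S_{m-d_i}\to S_m,\qquad (a_i)\mapsto\sum a_iF_i ,$$
whose source and target have dimensions $m$ and $m+1$. Fitting ideals do not depend on the presentation, so $W$ is cut out by the maximal minors of $\mu$.

At a point with $r=1$, the kernel of $\mu$ is spanned by one triple $(a_1,a_2,a_3)$ of binary forms. These have no common linear factor, since replacing that factor by another linear form would give a second independent kernel element. So they define a surjection $\bigoplus\mathcal O(d_i)\to\mathcal O(m)$ on $\mathbb P^1$. Its kernel is $\mathcal O(c_1)\oplus\mathcal O(c_2)$, where $c_1+c_2=m+3$ and $c_1,c_2\le d_3\le m+1$. Thus $c_1,c_2\ge2$, and the kernel has no $H^1$. Therefore the map
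$$\bigoplus S_{d_i}\to S_m,\qquad(G_i)\mapsto\sum a_iG_i$$
is surjective.

It follows that first-order variations of the $F_i$ map onto $\operatorname{Hom}(\ker\mu,\operatorname{coker}\mu)$. This is the normal space at $\mu$ to the smooth variety of matrices of rank $m-1$. Hence $W$ is locally a transverse preimage of that variety, and is smooth at the point. ∎

**Remark.** The hypothesis $n\le4$ enters the proof of Theorem 1 twice: in the inequality $\tau\le\alpha+\beta-2$, and in Lemma 4, where $B$ has at most two variables. The argument does not settle the conjecture of [1] for $n\ge5$.

## References

[1] M. Boij, J. Migliore, R. M. Miró-Roig and U. Nagel, *The non-Lefschetz locus*, J. Algebra 505 (2018), 288–320; arXiv:1609.00952. Statement numbers refer to the arXiv text of September 2016.

[2] M. Boij, J. Migliore, R. M. Miró-Roig and U. Nagel, *On the weak Lefschetz property for height four equigenerated complete intersections*, arXiv:2212.09890.

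[3] M. Boij, J. Migliore, R. M. Miró-Roig and U. Nagel, *Lefschetz properties of complete intersections and maximal variation of hyperplane sections*, arXiv:2610.25521.

[4] E. Marangone, *The non-Lefschetz locus of vector bundles of rank 2 over $\mathbb P^2$*, arXiv:2110.02377.

[5] J. A. Eagon and D. G. Northcott, *Ideals defined by matrices and a certain complex associated with them*, Proc. Roy. Soc. London Ser. A 269 (1962), 188–204.

[6] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
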